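\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{answer}{Answer}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}

\title{A short proof of the tail bound for heavy-tailed queues\\ in the Halfin-Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Goldberg proved an explicit tail bound for the steady-state queue length of the FCFS $GI/GI/n$ queue in the Halfin-Whitt regime. Their bound is uniform in $n$, and requires two moments of the inter-arrival times and $1+\epsilon$ moments of the processing times. We give a short, self-contained proof of this theorem. We multiply Reed's convolution equation by the truncated queue length, integrate over time, and apply Plancherel's identity. What remains is a variance computation. No comparison system, maximal inequality or moment bound for pooled renewal processes is needed.

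The proof replaces the original prefactor, which exceeds $10^{100}$, by the sum of the two assumed moments. It also shows that the queue lengths, divided by $n^{1/2}$, remain tight when the processing times have only a finite mean, a case which Li and Goldberg left open.
\end{abstract}

\section{Introduction.}

\subsection{Halfin-Whitt regime and literature review.}
Consider a queue with $n$ servers, processing times of mean one, and arrival rate $n-Bn^{1/2}$, where $B>0$ is fixed. Halfin and Whitt \cite{HW81} showed that if processing times are exponential, then the number of waiting jobs is of order $n^{1/2}$. On bounded time intervals this was extended to general processing times by Reed \cite{R09} and by Puhalskii and Reed \cite{PR10}, who described the queue through a nonlinear convolution equation.

The steady state has been studied by other means. Gamarnik and Mom\v{c}ilovi\'c \cite{GM08} treated lattice processing times with finite support. Gamarnik and Goldberg \cite{GG13} proved tightness under $2+\epsilon$ moments, by dominating the queue length with the all-time supremum of a difference of renewal processes. Under further assumptions, Aghajani and Ramanan \cite{AR20} identified the limit. The domination of \cite{GG13} also underlies the explicit $1/(1-\rho)$ bounds of Li and Goldberg \cite{LG25}, where $\rho$ is the traffic intensity. Hong \cite{H25} has since obtained bounds of that order by a much simpler argument. It assumes that the processing time has bounded mean residual life, which excludes heavy tails.

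\subsection{Heavy tails in the Halfin-Whitt regime.}
Processing times of infinite variance were treated by Li and Goldberg in \cite{LG17}. (For recent work on a different heavy-tailed model, with batch arrivals, and for further references, see \cite{JPPX26}.) Let $A$ and $S$ be the inter-arrival and processing times, normalized to have mean one. Let $\sigma_A^2$ be the variance of $A$, and $L^n_B(\infty)$ the steady-state number of waiting jobs. Their main theorem \cite[Theorem 1]{LG17} assumes that $\E[A^2]<\infty$ and $\E[S^{1+\epsilon}]<\infty$ for some $\epsilon\in(0,1]$. It asserts that for all $B>0$, $n>4B^2$ and $x\ge16$, provided the steady state exists, $\pr\big(n^{-1/2}L^n_B(\infty)\ge x\big)$ is at most
\begin{equation}\label{LGbound}
10^{100}\Big(\epsilon\big(1-\E[e^{-S}]\big)\Big)^{-7}\big(10\,\E[S^{1+\epsilon}]\big)^{\frac1\epsilon}(1+\sigma_A^2)\,(B^{-1}+B^{-2})\,x^{-\frac{\epsilon}{1+\epsilon}}.
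\end{equation}
Tightness on the scale $n^{1/2}$ follows.

The only proof of (\ref{LGbound}) known to us is the original one. It starts from the domination theorem of \cite{GG13} and splits the supremum in two. The arrival part is handled by Kingman's bound. The departure part requires a maximal inequality for pooled renewal processes, taken from the 2017 version of \cite{LG25}. That inequality has two hypotheses. The first is verified by a third-moment estimate for short times, from the same source. The second is verified by a variance estimate for long times, derived from an inequality of Farrell for the renewal function.

\subsection{Questions for this work.}
Most of that argument is devoted to controlling a supremum over time, although (\ref{LGbound}) concerns the queue at a single time.

\begin{question}\label{Q1}
Can (\ref{LGbound}) be proved directly from the dynamics of the queue, without passing through a supremum?
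\end{question}

The next question is left open in \cite[Section 2.2]{LG17}, where a positive answer is anticipated.

\begin{question}\label{Q2}
Does tightness persist if $S$ has a finite mean but no finite moment of higher order?
\end{question}

\subsection{Our contribution.}
One argument settles both questions.

\begin{answer}\label{A1}
We prove (\ref{LGbound}), on a larger range of parameters, with the whole factor in front of $B^{-1}+B^{-2}$ replaced by $\E[A^2]+\E[S^{1+\epsilon}]$. The idea is to bound, on each sample path, the \emph{amount of time} for which the queue is long. The bound is a quadratic functional of the noise driving the queue, so its expectation involves only variances. Apart from elementary probability and calculus, the only tool is Plancherel's identity.
\end{answer}

\begin{answer}\label{A2}
Tightness holds whenever $\E[A^2]<\infty$ and $\E[S]<\infty$, with an explicit tail bound.
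\end{answer}

Several ingredients are borrowed. The identity behind Lemma~\ref{reedlemma} is due to Reed \cite[Proposition 2.1 and (2.8)]{R09}. The splitting of the noise into an arrival part and a processing part is also used there, following Krichagina and Puhalskii \cite{KP97}. In Lemma~\ref{energylemma}, testing an inequality against a truncation of its solution is a standard device in elliptic theory (cf.\ \cite{S65}). The removal of the excess above the truncation level resembles Garsia's proof of the maximal ergodic theorem \cite{G65}, and the resulting quadratic functional is a resolvent norm of the kind used by Kipnis and Varadhan \cite{KV86}. To our knowledge, using such an estimate to derive steady-state bounds from Reed's equation is new. None of these works is needed to check the proof.

\subsection{Outline of rest of paper.}
Section~\ref{mainsec} contains the statements. Section~\ref{proofsec} proves a bound valid at every traffic intensity below one, and Section~\ref{hwsec} specializes it to the Halfin-Whitt regime. Section~\ref{concsec} discusses what the method leaves open.

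\section{Main results.}\label{mainsec}

\subsection{Additional notations.}
Throughout, $A$ and $S$ are non-negative random variables with $\E[A]=\E[S]=1$. They may have atoms, including at zero. For an integer $n\ge1$ and $\lambda\in(0,n)$, let $\mathcal Q^{n,\lambda}$ be the FCFS $GI/GI/n$ queue with inter-arrival times distributed as $A/\lambda$ and processing times distributed as $S$. Its spare capacity is
$$\beta=n-\lambda.$$
As in \cite{LG17}, we say that the steady state exists if the number of jobs in the system at time $t$ converges in distribution as $t\to\infty$, to a limit $Q^{n,\lambda}(\infty)$ whose law does not depend on the initial condition. We then write $L^{n,\lambda}(\infty)=(Q^{n,\lambda}(\infty)-n)^+$. When $\lambda=n-Bn^{1/2}$, with $B>0$ and $n>B^2$, we denote this variable by $L^n_B(\infty)$. The indicator of an event $\mathcal E$ is $I(\mathcal E)$.

\subsection{Main results.}
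Our first statement is the theorem of Li and Goldberg, with a smaller constant.

\begin{theorem}[Answer~\ref{A1}]\label{main}
Suppose that $\E[A^2]<\infty$, and $\E[S^{1+\epsilon}]<\infty$ for some $\epsilon\in(0,1]$. Let $B>0$ and $n>B^2$ be such that the steady state exists. Then for all $x\ge1$,
\begin{equation}\label{maineq}
\pr\big(n^{-1/2}L^n_B(\infty)\ge x\big)\le\big(\E[A^2]+\E[S^{1+\epsilon}]\big)\,(B^{-1}+B^{-2})\,x^{-\frac{\epsilon}{1+\epsilon}}.
\end{equation}
The right-hand side of (\ref{maineq}) is at most (\ref{LGbound}).
\end{theorem}

We obtain it by choosing the parameter $T$ in the following bound, which assumes nothing about $S$ beyond its mean.

\begin{theorem}\label{general}
Suppose that $\E[A^2]<\infty$, $0<\lambda<n$, and the steady state of $\mathcal Q^{n,\lambda}$ exists. Then for all $y,T>0$,
\begin{equation}\label{generaleq}
\pr\big(L^{n,\lambda}(\infty)\ge y\big)\le\lambda\bigg(\frac{\E[A^2]}{\beta^{3/2}y^{1/2}}+\frac{T}{\beta y}+\frac{\E[S\min(1,S/T)]}{\beta^2}\bigg).
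\end{equation}
\end{theorem}

\begin{corollary}[Answer~\ref{A2}]\label{tight}
Suppose that $\E[A^2]<\infty$, and fix $B>0$. Then the variables $n^{-1/2}L^n_B(\infty)$, over all $n>B^2$ for which the steady state exists, form a tight family.
\end{corollary}

\section{Explicit bounds and proof of Theorem~\ref{general}.}\label{proofsec}
We first derive an inequality satisfied by each sample path of the queue. We then turn it into a bound on the time spent at or above level $y$, and finally take expectations.

Let $G$ be the law of $S$, and write $(G*f)(t)=\int f(t-s)\,G(ds)$. Let $g(t)=\pr(0\le t<S)$, so that $\int g=\E[S]=1$. Integrals without limits are over $\reals$. We set
$$\hat f(\omega)=\int e^{i\omega t}f(t)\,dt,\qquad \varphi(\omega)=\E[e^{i\omega S}],\qquad \psi(\omega)=1-\operatorname{Re}\varphi(\omega)=\E[1-\cos(\omega S)].$$
Then $\widehat{G*f}=\varphi\hat f$, and
\begin{equation}\label{phifacts}
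i\omega\,\hat g(\omega)=\varphi(\omega)-1,\qquad |1-\varphi|^2+\big(1-|\varphi|^2\big)=2\psi .
\end{equation}
Plancherel's identity states that $\int fh=\frac1{2\pi}\int\hat f\,\overline{\hat h}$ for real, bounded, integrable $f$ and $h$. We also use two classical integrals, valid for $s\ge0$, $t\in\reals$ and $\gamma>0$:
\begin{equation}\label{integrals}
\int\frac{1-\cos(\omega s)}{\omega^2}\,d\omega=\pi s,\qquad \int\frac{e^{i\omega t}}{\gamma^2+\omega^2}\,d\omega=\frac{\pi}{\gamma}\,e^{-\gamma|t|}.
\end{equation}

\subsection{Review of the convolution equation from \cite{R09}.}
Start $\mathcal Q^{n,\lambda}$ empty, and let the arrival times $a_1\le a_2\le\cdots$ form an equilibrium renewal process. That is, $a_1$ has density $\lambda\pr(A>\lambda t)$ on $[0,\infty)$, and the later gaps are independent copies of $A/\lambda$, independent of $a_1$. The mean measure of the arrival times is then $\lambda\,dt$ on $[0,\infty)$, as one checks by summing the geometric series $\sum_k\E[e^{-sa_k}]=\lambda/s$ for $s>0$.

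Fix a horizon $H>0$, and admit only the $K$ jobs which arrive in $[0,H]$. Thus $\E[K]=\lambda H$. Job $k$ has processing time $S_k$ and enters service at time $b_k\ge a_k$. Under FCFS, $b_k$ is a function of the arrival times and $S_1,\dots,S_{k-1}$. The numbers of jobs waiting and in service at time $t\in\reals$ are
$$L(t)=\sum_{k\le K}I(a_k\le t<b_k),\qquad V(t)=\sum_{k\le K}I(b_k\le t<b_k+S_k).$$
No server idles while a job waits, so $V(t)=n$ whenever $L(t)>0$. Define the noise
\begin{equation}\label{Zdef}
Z(t)=\bigg(\sum_{k\le K}g(t-a_k)-\lambda\int_0^Hg(t-s)\,ds\bigg)+\bigg(V(t)-\sum_{k\le K}g(t-b_k)\bigg).
\end{equation}
Almost surely $K$ is finite, and so $L$ and $Z$ are bounded and integrable functions of $t$.

\begin{lemma}\label{reedlemma}
At every time at which $L>0$,
\begin{equation}\label{pathineq}
\beta+L-G*L\le Z.
\end{equation}
\end{lemma}

\begin{proof}
For $a\le b$ and $s\ge0$,
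$$I(a\le t<b)-I(a\le t-s<b)=I(0\le t-a<s)-I(0\le t-b<s).$$
Take $(a,b)=(a_k,b_k)$, integrate against $G(ds)$, and sum over $k\le K$. This gives
$$(L-G*L)(t)=\sum_{k\le K}\big(g(t-a_k)-g(t-b_k)\big).$$
Hence $Z(t)=(L-G*L)(t)+V(t)-\lambda\int_0^Hg(t-s)\,ds$. The last integral is at most one, and $V(t)=n$ if $L(t)>0$.
\end{proof}

\subsection{A pathwise bound for the time spent above a level.}
The next lemma is the main step, and is deterministic. From now on we fix $y>0$ and set
$$\theta=\frac{\beta}{2y}.$$

\begin{lemma}\label{energylemma}
Let $L\ge0$ and $Z$ be real, bounded, integrable functions which satisfy (\ref{pathineq}) wherever $L>0$. Then
$$\int I\big(L(t)\ge y\big)\,dt\le\frac{1}{4\pi\beta y}\int\frac{|\hat Z(\omega)|^2}{\theta+\psi(\omega)}\,d\omega .$$
\end{lemma}

\begin{proof}
Write $L=Y+R$, where $Y=\min(L,y)$ and $R=(L-y)^+$. Since $Y=y$ wherever $R>0$,
$$\int Y\,(G*R)\le y\int G*R=y\int R=\int YR .$$
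Multiply (\ref{pathineq}) by $Y$, which vanishes where $L$ does, and integrate. By the last display, the contribution of $R$ to the left-hand side is non-negative, and we drop it. Since $\beta Y\ge2\theta Y^2$, we obtain
$$2\theta\int Y^2+\int Y\,(Y-G*Y)\le\int YZ .$$
Keep one copy of $\theta\int Y^2$ on the left, and apply Plancherel's identity to the other terms, taking real parts:
$$\theta\int Y^2\le\frac1{2\pi}\int\Big(|\hat Y|\,|\hat Z|-(\theta+\psi)|\hat Y|^2\Big)\le\frac1{8\pi}\int\frac{|\hat Z|^2}{\theta+\psi}.$$
The second step is the inequality $uv-cu^2\le v^2/(4c)$ for $c>0$. Finally, $\theta Y^2=\beta y/2$ wherever $L\ge y$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}.}
It remains to compute $\E[|\hat Z|^2]$. For $\omega\ne0$, (\ref{phifacts}) and (\ref{Zdef}) give $\hat Z=\hat g\,\xi+\sum_{k\le K}D_k$, where
$$\xi(\omega)=\sum_{k\le K}e^{i\omega a_k}-\lambda\int_0^He^{i\omega s}\,ds,\qquad D_k(\omega)=e^{i\omega b_k}\,\frac{e^{i\omega S_k}-\varphi(\omega)}{i\omega}.$$
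Condition on the arrival times, which fixes $K$ and $\xi$. Since $b_k$ is then a function of $S_1,\dots,S_{k-1}$, the $D_k$ are bounded martingale differences. They are therefore centered and orthogonal, and each has second absolute moment $(1-|\varphi|^2)/\omega^2$. Averaging over the arrival times,
\begin{equation}\label{variance}
\E\big[|\hat Z|^2\big]=|\hat g|^2\,\E\big[|\xi|^2\big]+\lambda H\,\frac{1-|\varphi|^2}{\omega^2}.
\end{equation}
Note that the times $b_k$, which carry all the interaction between jobs, have disappeared. We now integrate each term of (\ref{variance}) against $1/(\theta+\psi)$.

\subsubsection{Bounding the term associated with the arrival process.}

\begin{lemma}\label{arrivallemma}
Suppose that $\E[A^2]<\infty$, and let $\gamma=(2\theta)^{1/2}$. Then
$$\int\frac{|\hat g|^2\,\E[|\xi|^2]}{\theta+\psi}\,d\omega\le\frac{4\pi}{\gamma}\Big(\lambda H\,\E[A^2]+\frac{\lambda^2}{\gamma^2}\Big).$$
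\end{lemma}

\begin{proof}
We have $|\hat g|\le1$, and $\omega^2|\hat g|^2\le2\psi$ by (\ref{phifacts}). Thus $(\gamma^2+\omega^2)|\hat g|^2\le2(\theta+\psi)$. Also, the second term of $\xi$ is the mean of the first, so
$$\E[|\xi|^2]=\E\Big[\Big|\sum_{k\le K}e^{i\omega a_k}\Big|^2\Big]-\lambda^2\Big|\int_0^He^{i\omega s}\,ds\Big|^2 .$$
Expanding the squares and using (\ref{integrals}), we see that the integral in the lemma is at most
\begin{equation}\label{pairs}
2\int\frac{\E[|\xi|^2]}{\gamma^2+\omega^2}\,d\omega=\frac{2\pi}{\gamma}\bigg(\E\Big[\sum_{j,k\le K}e^{-\gamma|a_k-a_j|}\Big]-\lambda^2\int_0^H\!\!\int_0^He^{-\gamma|t-s|}\,ds\,dt\bigg).
\end{equation}
Put $u=\gamma/\lambda$ and $q=\E[e^{-uA}]$. The inequality $1-e^{-z}\ge z/(1+z)$ for $z\ge0$, followed by Cauchy-Schwarz, gives
$$1-q\ge u\,\E\Big[\frac{A}{1+uA}\Big]\ge\frac{u\,(\E[A])^2}{\E[A(1+uA)]}=\frac{1}{\lambda/\gamma+\E[A^2]}.$$
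The gaps after $a_j$ are independent of $a_j$. Hence the expected sum in (\ref{pairs}) is at most
$$2\sum_{j\ge1}\pr(a_j\le H)\sum_{k\ge j}q^{k-j}=\frac{2\lambda H}{1-q}\le\frac{2\lambda^2H}{\gamma}+2\lambda H\,\E[A^2].$$
The double integral in (\ref{pairs}) equals $2H/\gamma-2(1-e^{-\gamma H})/\gamma^2$, which is at least $2H/\gamma-2/\gamma^2$. The two terms $2\lambda^2H/\gamma$ cancel, and the lemma follows.
\end{proof}

\subsubsection{Bounding the term associated with the processing times.}

\begin{lemma}\label{servicelemma}
For all $T>0$,
$$\int\frac{1-|\varphi|^2}{\omega^2(\theta+\psi)}\,d\omega\le4T+\frac{2\pi}{\theta}\,\E[S\min(1,S/T)].$$
\end{lemma}

\begin{proof}
By (\ref{phifacts}), $1-|\varphi|^2\le2\psi$. The integrand is therefore at most $2/\omega^2$, so the range $|\omega|>1/T$ contributes at most $4T$. The integrand is also at most $2\psi/(\theta\omega^2)$. By (\ref{integrals}) and $1-\cos z\le z^2/2$,
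$$\int_{-1/T}^{1/T}\frac{\psi(\omega)}{\omega^2}\,d\omega=\E\bigg[\int_{-1/T}^{1/T}\frac{1-\cos(\omega S)}{\omega^2}\,d\omega\bigg]\le\E\big[\min(\pi S,S^2/T)\big]\le\pi\,\E[S\min(1,S/T)].$$
Adding the two contributions proves the lemma.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{reedlemma}, Lemma~\ref{energylemma} applies to almost every sample path. Take expectations, and use Tonelli's theorem, (\ref{variance}), and Lemmas~\ref{arrivallemma} and~\ref{servicelemma}. After division by $H$ we find
$$\frac1H\int_0^H\pr\big(L(t)\ge y\big)\,dt\le\frac{\lambda}{\beta y}\bigg(\frac{\E[A^2]}{\gamma}+\frac{\lambda}{\gamma^3H}+\frac{T}{\pi}+\frac{\E[S\min(1,S/T)]}{2\theta}\bigg).$$
For $t\le H$, $L(t)$ is also the number of waiting jobs in the system which admits every arrival. That number is integer-valued, and it converges in distribution to $L^{n,\lambda}(\infty)$ as $t\to\infty$ (condition on $a_1$ and use the existence of the steady state). Hence the left-hand side tends to $\pr(L^{n,\lambda}(\infty)\ge y)$ as $H\to\infty$. Substituting $\gamma=(\beta/y)^{1/2}$ and $2\theta=\beta/y$, and bounding $T/\pi$ by $T$, gives (\ref{generaleq}).
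\end{proof}

\section{The Halfin-Whitt regime, and proofs of Theorem~\ref{main} and Corollary~\ref{tight}.}\label{hwsec}
Apply Theorem~\ref{general} with $\beta=Bn^{1/2}$ and $y=xn^{1/2}$. Since $\lambda\le n$, the powers of $n$ cancel, and for all $x,T>0$,
\begin{equation}\label{hweq}
\pr\big(n^{-1/2}L^n_B(\infty)\ge x\big)\le\frac{\E[A^2]}{B^{3/2}x^{1/2}}+\frac{T}{Bx}+\frac{\E[S\min(1,S/T)]}{B^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=\E[S^{1+\epsilon}]$, and note that $m\ge1$ by Jensen's inequality. Take $T=x^{1/(1+\epsilon)}$. Since $\min(1,z)\le z^\epsilon$, the last two terms of (\ref{hweq}) sum to at most
$$(B^{-1}+mB^{-2})\,x^{-\frac{\epsilon}{1+\epsilon}}\le m\,(B^{-1}+B^{-2})\,x^{-\frac{\epsilon}{1+\epsilon}}.$$
In the first term, $B^{-3/2}\le B^{-1}+B^{-2}$, and $x^{-1/2}\le x^{-\epsilon/(1+\epsilon)}$ because $x\ge1$ and $\epsilon\le1$. This proves (\ref{maineq}).

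To compare with (\ref{LGbound}), note that $\E[A^2]=1+\sigma_A^2\ge1$. Hence
$$\E[A^2]+m\le2m\,(1+\sigma_A^2)\le(10m)^{1/\epsilon}(1+\sigma_A^2).$$
The remaining factor $10^{100}\big(\epsilon(1-\E[e^{-S}])\big)^{-7}$ in (\ref{LGbound}) exceeds one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tight}]
Take $T=x^{1/2}$ in (\ref{hweq}). The right-hand side does not depend on $n$. Since $\E[S]=1$, it tends to zero as $x\to\infty$ by dominated convergence.
\end{proof}

\section{Conclusion.}\label{concsec}
We have derived the tail bound of Li and Goldberg from one pathwise inequality and one variance computation. The argument gives a small constant, and yields tightness in the Halfin-Whitt regime for every processing time distribution with a finite mean.

The paper \cite{LG17} also contains large deviations results for Pareto processing times, and results for inter-arrival times of infinite variance. These rest on the dominating supremum of \cite{GG13}, which our argument bypasses, and we have not reproved them. It would be interesting to know whether other test functions in Lemma~\ref{energylemma} can reach them, or can improve the exponent $\epsilon/(1+\epsilon)$. In addition, Theorem~\ref{general} is suited to spare capacity $\beta$ of order $n^{1/2}$. For much smaller $\beta$ it does not recover the $1/(1-\rho)$ scaling that \cite{LG25,H25} establish for lighter tails, and we do not know whether the method can be adapted to do so.

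\end{document}
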